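\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Eq}{\textnormal{\textsc{Eq}}}
\newcommand{\Wp}{\textnormal{\textsc{Wp}}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PT}{\mathsf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{The Complexity of Well-pointed Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

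\begin{document}
\maketitle

\begin{abstract}
For every finitely generated set functor we determine the complexity of two
problems on finite coalgebras: whether two states have the same behavior, and
whether a pointed coalgebra is well-pointed. Both problems are first-order
definable if the final coalgebra is finite. Otherwise they are complete for
$\LL$, for $\NL$ or for $\PT$, and the last case is that of the functors whose
congruences are not closed under intersection. One can decide from a
presentation of the functor which case holds. The same condition divides $\NC$
from $\PT$-completeness for behavioral equivalence on vector spaces over a
finite prime field. Examples include automata, graphs, weighted systems and
quantum measurements.
\end{abstract}

\section{Introduction}

A coalgebra for an endofunctor $H$ is a state-based system of type $H$, and the
final coalgebra $\nu H$ collects the behaviors of such systems. Ad\'amek,
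Milius, Moss and Sousa~\cite{AMMS} showed that for set functors preserving
intersections a behavior is the same thing as a \emph{well-pointed} coalgebra,
that is, a system which is simple and reachable from a chosen state. For
$HX=X^I\times\{0,1\}$ these are the minimal automata. In order to compute with
this description one has to recognize the finite well-pointed coalgebras, and
to decide whether two states have the same behavior.

For sequential algorithms much of this can be done uniformly in the functor,
see Dorsch et al.~\cite{DMSW} and Jacobs and Wi\ss mann~\cite{JW}. For parallel
algorithms the functor matters. Cho and Huynh~\cite{CH} proved that
minimization of deterministic automata is $\NL$-complete, so that it takes
polylogarithmic time on polynomially many processors. In contrast, bisimilarity
is $\PT$-complete for labeled transition systems, as proved by Balc\'azar,
Gabarr\'o and S\'antha~\cite{BGS}, and for labeled Markov chains, as proved by
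Chen, van Breugel and Worrell~\cite{CBW}. Ganardi, G\"oller and
Lohrey~\cite{GGL} studied the effect of restricting the shape of a transition
system. Each of these results concerns one type of system.

In this paper we find the property of the functor that is responsible for the
difference. Call $H$ \emph{conjunctive} if the canonical map
\[H(X\times Y)\longrightarrow HX\times HY\]
is injective for all nonempty finite sets $X$ and $Y$. This holds iff the
congruences of every finite coalgebra are closed under intersection. Our main
result covers every set functor generated by finitely many operations, with no
preservation property assumed. Both of the problems above are
\begin{enumerate}[(1)]
\item first-order definable if $\nu H$ is finite,
\item $\LL$-complete if $\nu H$ is infinite and $H$ is unary,
\item $\NL$-complete if $\nu H$ is infinite and $H$ is conjunctive but not
unary, and
\item $\PT$-complete in all other cases.
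\end{enumerate}
Thus, if $\NC\neq\PT$, then among these functors with an infinite final
coalgebra we have
\[\text{efficient parallel minimization}=\text{congruences closed under intersection}.\]
A corresponding statement follows for arbitrary set functors. We also prove it
for behavioral equivalence for functors of finite degree on vector spaces over
a finite prime field.

The plan of the hardness proofs is the usual one~\cite{BGS}: every gate of a
circuit becomes a pair of states. What has to be supplied is a way of building
such pairs from an unknown functor. Its operations can have symmetries, and
they can forget all their arguments as soon as two of them become equivalent.
We show that an infinite final coalgebra of a functor that is not unary
nevertheless contains injective constructors, and that they stay injective
under circular definitions. Circularity is what allows us to treat
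well-pointedness.

The last section works out examples. One of them, based on the Kochen--Specker
theorem, shows that case (3) is not confined to subfunctors of polynomial
functors.

\section{Conjunctive functors}

In this section we recall supports and congruences, characterize conjunctive
functors, and decide when the final coalgebra is finite.

\subsection{Supports and congruences}

\begin{assumption}
Until Section~\ref{S-vec}, $H$ is a set functor, and the sets to which it is
applied are nonempty. Injections between such sets split, so $H$ preserves
them. For $S\subseteq X$ we regard $HS$ as a subset of $HX$.
\end{assumption}

\begin{notation}
We put $\mathbf k=\{1,\dots,k\}$. For $u\in H\mathbf k$ and $x_1,\dots,x_k\in
X$ we write $u(x_1,\dots,x_k)$ for $Hf(u)$, where $f(i)=x_i$. An element $u\in
HX$ is \emph{constant} if $Hf(u)=Hg(u)$ for all $f,g\colon X\to Y$. The unique
map into $1$ is denoted by $!$.
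\end{notation}

The next lemma goes back to Trnkov\'a~\cite{Tr}.

\begin{lemma}\label{L-supp}
Let $u\in HX$ lie in $HS$ for some finite $S\subseteq X$. If $u$ is not
constant, there is a least nonempty set $\supp u$ with $u\in H(\supp u)$. Put
$\supp u=\emptyset$ if $u$ is constant. Then
\begin{enumerate}[\rm(a)]
\item for nonempty $S\subseteq X$ we have $u\in HS$ iff $\supp u\subseteq S$;
\item $\supp Hf(u)\subseteq f[\supp u]$, with equality if $f$ is injective on
$\supp u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in HS$, then $Hf(u)$ depends only on the restriction of $f$ to $S$. Let
$u\in HS\cap HS'$. If $S$ and $S'$ are disjoint, then $u$ is constant: compare
any $f$ and $g$ with a map that agrees with $f$ on $S$ and with $g$ on $S'$.
Otherwise let $g\colon X\to X$ fix $S$ and send all other elements into $S\cap
S'$. Then $u=Hg(u)\in H(S\cap S')$. This yields the least set. A constant
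element is fixed by $Hc$ for every constant map $c\colon X\to X$, so it lies in
every $HS$. This proves (a), and the inclusion in (b) follows. If $f$ is
injective on $\supp u\ne\emptyset$, choose $g$ such that $g\cdot f$ fixes
$\supp u$. Then $u=Hg(Hf(u))$, and the inclusion for $g$ shows that the support
of $Hf(u)$ is at least as large as that of $u$.
\end{proof}

\begin{notation}\label{N-cong}
Let $E$ be an equivalence on $A$ with quotient map $q_E$. We say that $E$
\emph{merges} $u,v\in HA$ if $Hq_E(u)=Hq_E(v)$. Then every larger equivalence
merges them too. For a coalgebra $\alpha\colon A\to HA$ put
\[\Phi(E)=\{(x,y): E\text{ merges }\alpha(x)\text{ and }\alpha(y)\}.\]
The \emph{congruences} are the equivalences with $E\subseteq\Phi(E)$. They are
the kernels of homomorphisms. The largest congruence is \emph{behavioral
equivalence}, denoted by $\sim$. For finite $A$ it is reached by iterating
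$\Phi$ from $A\times A$. If $\nu H$ exists, then $\sim$ is the kernel of the
homomorphism into $\nu H$.

A coalgebra is \emph{simple} if $\sim$ is equality. The \emph{canonical graph}
of a finite coalgebra has edges from $x$ to the elements of $\supp\alpha(x)$.
By Lemma~\ref{L-supp}(a), a finite pointed coalgebra is well-pointed in the
sense of~\cite{AMMS} iff it is simple and all states are reachable from the
point in this graph.
\end{notation}

\begin{definition}
The functor $H$ is \textbf{conjunctive} if for all finite $X$ and $Y$ every
$a\in H(X\times Y)$ is determined by its \emph{marginals} $H\pi_1(a)$ and
$H\pi_2(a)$.
\end{definition}

\begin{proposition}\label{P-conj}
The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $H$ is conjunctive.
\item For finite $A$ and $u,v\in HA$ with $H!(u)=H!(v)$ there is a least
equivalence $\theta(u,v)$ merging $u$ and $v$.
\item In every finite coalgebra the intersection of two congruences is a
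congruence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). The equivalence $A\times A$ merges $u$ and $v$. If $E$ and
$F$ merge them, then their images in $H(A/E\times A/F)$ are equal by (1). The
map $A/(E\cap F)\to A/E\times A/F$ is injective, so $E\cap F$ merges them.

(2)$\Rightarrow$(3). Two congruences containing $(x,y)$ both contain
$\theta(\alpha(x),\alpha(y))$, and so does their intersection.

(3)$\Rightarrow$(1). Let $a,b\in H(X\times Y)$ have equal marginals. On
$A=X\times Y+\{s,t\}$ put $\alpha(s)=a$ and $\alpha(t)=b$, and let $\alpha$
take a single value on $X\times Y$. For $i=1,2$ the fibres of $\pi_i$ together
with $\{s,t\}$ are the classes of a congruence. The intersection of these two
congruences merges $a$ and $b$, and it is equality on $X\times Y$. Hence $a=b$.
\end{proof}

Condition (2) explains the name: an equation between two elements of $HA$
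amounts to a conjunction of equations between elements of $A$.

\subsection{Finitely generated functors}

\begin{definition}\label{D-fg}
The functor $H$ is \textbf{finitely generated} if there are $r\geq1$ and a
finite nonempty set $\Gamma\subseteq H\mathbf r$ such that every element of
every $HX$ has the form $\gamma(x_1,\dots,x_r)$ with $\gamma\in\Gamma$. Its
\textbf{arity} is the largest size of a support. It is \textbf{unary} if its
arity is~$1$.
\end{definition}

\begin{remark}\label{R-table}\hfill
\begin{enumerate}[(a)]
\item Such a functor is finitary, so $\nu H$ exists~\cite{Ba}. It preserves
finite sets.
\item Since $H$ preserves injections, the truth of
$\gamma(x_1,\dots,x_r)=\gamma'(y_1,\dots,y_r)$ depends only on $\gamma$,
$\gamma'$ and the equalities among the $2r$ arguments. Thus $H$ is presented by
a finite table. For the same reason, whether $E$ merges these two elements
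depends only on the restriction of $E$ to the arguments. Supports, and the
equivalences $\theta$ if they exist, can therefore be read from finite tables
too.
\item If the arity is at most $1$, then every element of $HX$ is $b(x)$ for a
unique $b\in H1$ and some $x\in X$. If $b$ is not constant, then $\supp
b(x)=\{x\}$. Hence $HX\cong B\times X+C$ with finite sets $B$ and $C$, and $H$
is conjunctive.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L-size}
Let $H$ be finitely generated, with $r$ as above, and put $h_k=|H^k1|$.
\begin{enumerate}[\rm(a)]
\item Suppose that $h_1\geq2$ and that some element has a support of size
$\rho\geq1$. If some simple coalgebra has more than $\rho$ states, then $\nu H$
is infinite.
\item The coalgebra $\nu H$ is finite iff $h_r=h_{r+1}$.
\item If $\nu H$ is infinite, then $h_1\geq 2$, the arity is positive, and
$\nu H$ has arbitrarily large finite subcoalgebras.
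\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be finite with $|X|>\rho$. The given element yields, for every
$\rho$-element subset of $X$, an element of $HX$ with that support. These have
a common image in $H1$, and there is another element with a different image.
Thus $|HX|>\binom{|X|}{\rho}\geq|X|$. Since $H(\nu H)\cong\nu H$, a finite
final coalgebra has at most $\rho$ elements. But every simple coalgebra embeds
into it.

(b) and (c). Choose $p\colon1\to H1$. The map $H^k!\colon H^{k+1}1\to H^k1$ has
the section $H^kp$. So the numbers $h_k$ increase strictly until two
consecutive ones are equal. If this happens, the terminal chain has converged,
the numbers stay constant, and $\nu H$ is finite.

The coalgebra $\alpha=H^kp$ on $H^k1$ is simple. Indeed, define $\alpha_0={!}$
and $\alpha_{j+1}=H\alpha_j\cdot\alpha$. By induction, the kernel of every
$\alpha_j$ contains $\sim$, and $\alpha_j=H^j!$ for $j\leq k$. In particular
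$\alpha_k=\id$. So $\nu H$ has a subcoalgebra of size $h_k$.

In arity $0$ we have $h_1=h_2$. This completes the proof of (c). Finally, if
$h_r\neq h_{r+1}$, then $h_1\geq2$, the arity lies between $1$ and $r$, and
$h_r>r$. So $\nu H$ is infinite by (a).
\end{proof}

\section{Complexity of well-pointed coalgebras}

We now state the classification. We first prove its upper bounds, then
construct lists inside the final coalgebra, and use them for the lower bounds.

\begin{notation}
Fix a finitely generated functor $H$. A finite coalgebra is given by listing an
expression $\alpha(x)=\gamma(x_1,\dots,x_r)$ for every state $x$. We consider
two problems:
\begin{description}
\item[$\Eq(H)$:] given a finite coalgebra and states $x,y$, is $x\sim y$?
\item[$\Wp(H)$:] given a finite pointed coalgebra, is it well-pointed?
\end{description}
Completeness refers to first-order reductions for $\LL$, and to logspace
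reductions for $\NL$ and $\PT$. Recall that
$\LL\subseteq\NL\subseteq\NC^2\subseteq\NC\subseteq\PT$, and that $\NL$ is
closed under complement~\cite{Im}.
\end{notation}

\begin{theorem}\label{T-main}
Let $H$ be a finitely generated set functor.
\begin{enumerate}[\rm(1)]
\item If $\nu H$ is finite, then $\Eq(H)$ and $\Wp(H)$ are first-order
definable.
\item If $\nu H$ is infinite and $H$ is unary, they are $\LL$-complete.
\item If $\nu H$ is infinite and $H$ is conjunctive of arity at least $2$, they
are $\NL$-complete.
\item If $\nu H$ is infinite and $H$ is not conjunctive, they are
$\PT$-complete.
\end{enumerate}
Exactly one of the four hypotheses holds, and it is decidable from the table of
$H$ which one.
\end{theorem}

The last sentence follows from Remark~\ref{R-table} and Lemma~\ref{L-size}.
Observe here that it is sufficient to test conjunctivity for $|X|,|Y|\leq2r$,
because two elements of $H(X\times Y)$ have at most $2r$ arguments.

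\subsection{Upper bounds}

\begin{proposition}\label{P-upper}
In the four cases of Theorem~\ref{T-main} both problems are, respectively,
first-order definable, in $\LL$, in $\NL$ and in $\PT$.
\end{proposition}

\begin{proof}
By Remark~\ref{R-table}(b), the relation $\Phi(E)$ is defined from $E$ by a
fixed first-order formula. At most $|A|$ iterations give $\sim$, so both
problems are always in $\PT$. If $\nu H$ is finite, then $|\nu H|$ iterations
are sufficient, since no iterate has more classes than $\sim$. Moreover, a
well-pointed coalgebra then has at most $|\nu H|$ states. This settles case (1).

Let $H$ be conjunctive. Call $(x,y)\in A\times A$ a \emph{clash} if
$H!(\alpha(x))\ne H!(\alpha(y))$. From every other pair $(x,y)$ draw edges to
the pairs of distinct states in $\theta(\alpha(x),\alpha(y))$. This graph can
be computed in logarithmic space. We claim that
\[x\sim y\quad\text{iff}\quad\text{no clash is reachable from }(x,y).\]
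Indeed, $\sim$ contains no clash and is closed under edges. Conversely, suppose
that no clash is reachable, and let $E$ be the equivalence generated by the
reachable pairs. Each of these pairs lies in $\Phi(E)$. Since $\Phi(E)$ is an
equivalence, $E$ is a congruence.

Thus $\Eq(H)$ is in $\NL$. So is $\Wp(H)$: test that all distinct states are
inequivalent, and that all states are reachable in the canonical graph. For
$HX\cong B\times X+C$ both graphs have out-degree at most one, if we regard
pairs as unordered. Hence both problems are then in $\LL$.
\end{proof}

\begin{remark}
For conjunctive $H$ the proof also computes the well-pointed coalgebra that
represents a given state: form the quotient modulo $\sim$ and take its
reachable part. This needs logarithmic space and an $\NL$ oracle, so it can be
done in $\NC^2$.
\end{remark}

\subsection{Lists in the final coalgebra}

\begin{assumption}\label{A-big}
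In this subsection $H$ is finitely generated of arity $\rho\geq2$, and $T=\nu
H$ is infinite. We identify $T$ with $HT$ via the coalgebra structure. Thus
every element of $T$ has a support in $T$. We fix $u\in H\boldsymbol\rho$ whose
support is all of $\boldsymbol\rho$.
\end{assumption}

\begin{construction}\label{C-mark}
By Lemma~\ref{L-size}(c) there is a finite subcoalgebra $M\subseteq T$ with
$\binom{|M|}{\rho}\geq|M|+4\rho$. Every $\rho$-element subset of $M$ is the
support of a value of $u$. So at least $4\rho$ elements outside of $M$ have a
nonempty support contained in $M$. From these we choose tuples $c_0,c_1,c_2$ of
length $\rho-1$ and $c_3$ of length $\rho-2$, with all entries distinct. We
call the entries \emph{markers}, denote the set of markers by $N$, and put
\[B=M\cup N\qquad\text{and}\qquad D=T\setminus N.\]
The elements of $B$ have supports contained in $M$, so $B$ is a finite
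subcoalgebra. We have $M\subseteq D$, and
\begin{equation}\label{E-D}
\text{an element whose support is empty or not contained in $M$ lies in $D$.}
\end{equation}
Define operations on $T$ by
\[t_i(x)=u(x,c_i)\quad(i=0,1,2)\qquad\text{and}\qquad
\langle x,y\rangle=u(t_1(x),t_2(y),c_3).\]
\end{construction}

\begin{lemma}\label{L-free}\hfill
\begin{enumerate}[\rm(a)]
\item For every $x\in T$ we have $t_i(x)\in D$.
\item For $x,y\in D$ the elements $t_i(x)$ and $\langle x,y\rangle$ lie outside
of $B$, and
\[\supp t_i(x)=\{x\}\cup c_i,\qquad
\supp\langle x,y\rangle=\{t_1(x),t_2(y)\}\cup c_3.\]
\item On arguments from $D$ the operations $t_0,t_1,t_2$ and $\langle
-,-\rangle$ are injective and have pairwise disjoint ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is not an entry of $c_i$, then $\supp t_i(x)=\{x\}\cup c_i$ by
Lemma~\ref{L-supp}(b). This set contains a marker, so $t_i(x)\notin B$. If $x$
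is an entry of $c_i$, then the support consists of markers only, and
\eqref{E-D} applies. This proves (a).

For $x\in D$ we recover $i$ and $x$ from the support of $t_i(x)$: its markers
form $c_i$, and $x$ is its only other element. Consequently, for $x,y\in D$ the
arguments of $u$ in $\langle x,y\rangle$ are distinct, and the support is as
stated. It contains $t_1(x)\notin M$, so $\langle x,y\rangle\notin B$. It has
two elements that are not markers, so it differs from the support of $t_i(z)$
for all $z\in D$. These two elements determine $x$ and $y$.
\end{proof}

The point of (a) is that it has no hypothesis on $x$. It therefore applies to
elements defined circularly.

\begin{notation}
Fix $d\in M$ and define \emph{lists} by $[\,]=d$ and
$[x_1,\dots,x_k]=\langle x_1,[x_2,\dots,x_k]\rangle$. By Lemma~\ref{L-free}
this is an injective map $D^*\to D$.
\end{notation}

An equation between lists expresses a conjunction. A functor that is not
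conjunctive can express disjunctions as well.

\begin{construction}\label{C-or}
Let $X,Y$ be finite, and let $a_0\neq a_1$ in $H(X\times Y)$ have equal
marginals. Let $p_0,p_1,q_0,q_1\in D$. For $x\in X$ denote by $f(x)$ the list,
indexed by $X$ in a fixed order, which has $p_1$ in place $x$ and $p_0$ in all
other places. Define $g(y)$ for $y\in Y$ in the same way from $q_0$ and $q_1$.
Put
\[h(x,y)=\langle f(x),g(y)\rangle\qquad\text{and}\qquad
w_\varepsilon=Hh(a_\varepsilon)\in T\quad(\varepsilon=0,1).\]
\end{construction}

\begin{lemma}\label{L-or}
The elements $w_0,w_1$ lie in $D$, and their supports contain no marker.
Moreover,
\[w_0=w_1\quad\text{iff}\quad p_0=p_1\ \text{ or }\ q_0=q_1.\]
\end{lemma}

\begin{proof}
The supports lie in the image of $h$, which is disjoint from $B$. Together with
\eqref{E-D} this gives the first statement. If $p_0=p_1$, then $h$ factorizes
through $\pi_2$. If $q_0=q_1$, it factorizes through $\pi_1$. In both cases
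$w_0=w_1$. Otherwise $f$ and $g$ are injective. Then so are $h$ and $Hh$,
whence $w_0\neq w_1$.
\end{proof}

\subsection{Lower bounds}

A \emph{monotone circuit} is a sequence of gates $1,\dots,\ell$. Each gate is
an input with a given truth value, or a conjunction or disjunction of two
earlier gates. Deciding whether gate $\ell$ is true is
$\PT$-complete~\cite{Go}. For circuits without disjunctions the problem is
$\NL$-complete, since gate $\ell$ is then false iff there is a path to it from
a false input.

\begin{proposition}\label{P-hard}
Under Assumption~\ref{A-big} both $\Eq(H)$ and $\Wp(H)$ are $\NL$-hard. If $H$
is not conjunctive, they are $\PT$-hard.
\end{proposition}

\begin{proof}
Let a monotone circuit be given, without disjunctions if $H$ is conjunctive. We
construct in logarithmic space a pointed coalgebra with two distinguished,
distinct states. They will be equivalent if gate $\ell$ is true, and the
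coalgebra will be well-pointed if gate $\ell$ is false. Since $\NL$ and $\PT$
are closed under complement, this proves both statements.

\smallskip
(a) \emph{The equations.} Let $m_1,\dots,m_k$ enumerate $M$. Consider the
following equations in $T$, where $1\leq j\leq\ell$ and $\varepsilon=0,1$. The
left-hand sides are the unknowns.
\begin{align*}
n_0&=t_0[\,], & n_j&=t_0[n_{j-1}],\\
s_0&=t_0\bigl[d,[m_1,\dots,m_k]\bigr], & s_j&=t_0[d,s_{j-1},z_j^0,z_j^1],\\
&& z_j^\varepsilon&=t_0[n_j,z_\ell^\varepsilon,e_j^\varepsilon].
\end{align*}
Here $e_j^\varepsilon$ abbreviates the following term:
\[e_j^\varepsilon=\begin{cases}
d&\text{if $j$ is a true input,}\\
n_\varepsilon&\text{if $j$ is a false input,}\\
[z_i^\varepsilon,z_{i'}^\varepsilon]&\text{if $j$ is the conjunction of $i$ and $i'$,}\\
\bigl[w_\varepsilon,[h(x,y)]_{(x,y)\in X\times Y}\bigr]&\text{if $j$ is the disjunction of $i$ and $i'$.}
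\end{cases}\]
In the last line $h$ and $w_\varepsilon$ are the terms of
Construction~\ref{C-or} for $p_\delta=z_i^\delta$ and
$q_\delta=z_{i'}^\delta$.

Every right-hand side is a term of bounded size, formed from unknowns and
elements of $B$ by the operations $u$, $a_0$ and $a_1$. We obtain a coalgebra
$A$ which extends $B$ by one state for every unknown and one \emph{auxiliary}
state for every occurrence of a proper compound subterm. The structure of a new
state is the outermost operation of its term, applied to the states of the
arguments. The point is $s_\ell$.

Solutions of the equations correspond to homomorphisms $A\to T$, so there is
exactly one. All unknowns take values in $D$ by Lemma~\ref{L-free}(a). By
induction on terms, the operations $t_i$ and $\langle-,-\rangle$ are then
applied only to elements of $D$. Thus Lemmas~\ref{L-free} and~\ref{L-or} are
applicable throughout.

\smallskip
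(b) \emph{We have $z_\ell^0=z_\ell^1$ in $T$ iff gate $\ell$ is true.} Modify
the equations by writing $z_\ell^0$ for the middle entry $z_\ell^\varepsilon$
in the equation of each $z_j^\varepsilon$. The preceding paragraph applies to
the modified system too. In its solution $z_j^0=z_j^1$ holds iff
$e_j^0=e_j^1$. By induction on $j$ this holds iff gate $j$ is true: use
$n_0\neq n_1$ for false inputs, the injectivity of lists for conjunctions, and
Lemma~\ref{L-or} for disjunctions. Now an assignment with $z_\ell^0=z_\ell^1$
solves one of the two systems iff it solves the other. Both have unique
solutions, and (b) follows.

\smallskip
(c) \emph{Removing duplicates.} Give height $0$ to the unknowns and to the
elements of $B$. The height of an auxiliary state is one more than the largest
height of its arguments. Heights are bounded independently of the circuit. For
$j=1,2,\dots$ in turn we identify every auxiliary state of height $j$ with all
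states of height at most $j$ that have the same structure and are not unknowns.
From each class we keep a state of least height. Each of these boundedly many
passes takes logarithmic space by Remark~\ref{R-table}(b). Each forms a quotient
coalgebra, and none identifies two unknowns. The result, again called $A$, is
the output of the reduction. If gate $\ell$ is true, then by (b) its distinct
states $z_\ell^0$ and $z_\ell^1$ are equivalent.

\smallskip
(d) \emph{If gate $\ell$ is false, then $A$ is simple.} Let $\beta\colon A\to
T$ be the homomorphism, and let $A_j$ consist of the states of height at most
$j$. We prove by induction that $\beta$ is injective on $A_j$.

The values of the unknowns lie outside of $B$ and are pairwise distinct.
Indeed, the five forms of equation use lists of five different lengths. The
$n_j$ are distinct by induction. The $z_j^\varepsilon$ are distinguished by the
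first two entries of their lists, due to (b). The $s_j$ with $j\geq1$ are then
distinguished by their third entries. So $\beta$ is injective on $A_0$.

No auxiliary state has the same value as an unknown. For the support of the
latter value contains $c_0$, whereas the support of a value of $t_1$, $t_2$,
$\langle-,-\rangle$ or $w_\varepsilon$ is disjoint from $c_0$. Now let $x,y\in
A_{j+1}$ satisfy $\beta(x)=\beta(y)$, where $x$ has height $j+1$. Neither of
them is an unknown, so $\alpha(x)$ and $\alpha(y)$ lie in $HA_j$. They have the
same image under $H\beta$, which is injective on $HA_j$. Thus
$\alpha(x)=\alpha(y)$, and $x=y$ by (c).

\smallskip
(e) \emph{If gate $\ell$ is false, then $A$ is reachable.} By (d) we can regard
$A$ as a subcoalgebra of $T$. Lemma~\ref{L-free}(b) shows that the canonical
graph leads from every occurrence of $u$ to all of its arguments. The arguments
of $w_\varepsilon$ are reached through the second entry of $e_j^\varepsilon$.
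So from an unknown one reaches everything that occurs in its equation. From
$s_\ell$ one thus reaches all unknowns and all auxiliary states. Finally, all
elements of $M$ and all markers occur in the equation of $s_0$.
\end{proof}

\begin{proposition}\label{P-unary}
If $H$ is unary and $\nu H$ is infinite, then $\Eq(H)$ and $\Wp(H)$ are
$\LL$-hard.
\end{proposition}

\begin{proof}
Etessami~\cite{Et} proved that the following problem is $\LL$-complete under
first-order reductions: given a directed path by its successor relation, and
distinct vertices $s$ and $t$, does $s$ precede $t$? Append two vertices $e$
and $z$, in this order, to the path, and write $v^+$ for the successor of $v$.
Choose $b\neq b'$ in $H1$ with $b$ not constant, and put $\alpha(v)=b(v^+)$ for
$v\neq z$ and $\alpha(z)=b'(z)$. The operation $b$ is injective and has no
value in common with $b'$. So two states on such paths are equivalent iff they
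have the same distance to the end.

Form a second coalgebra by changing the successors of $s$, $t$ and $e$ to
$t^+$, $z$ and $s^+$, respectively. If $s$ precedes $t$, the result is again one
path through all vertices. If $t$ precedes $s$, the path from the first vertex
reaches $z$ and omits $s$. Thus $s$ precedes $t$ iff the second coalgebra,
pointed at its first vertex, is well-pointed. This also holds iff the first
vertices of the two coalgebras are equivalent in their coproduct.
\end{proof}

Propositions~\ref{P-upper}, \ref{P-hard} and~\ref{P-unary} prove
Theorem~\ref{T-main}. For an arbitrary functor we obtain a statement about
the coalgebras that use a fixed finite stock of operations.

\begin{corollary}\label{C-all}
Let $H$ be a set functor with arbitrarily large finite simple coalgebras. If
$H$ is conjunctive, then $\Eq(G)$ and $\Wp(G)$ are in $\NL$ for every finitely
generated subfunctor $G$. Otherwise they are $\PT$-complete for some finitely
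generated subfunctor $G$.
\end{corollary}

\begin{proof}
A $G$-coalgebra has the same congruences for $G$ as for $H$, and subfunctors of
conjunctive functors are conjunctive. This gives the first statement.

Suppose that $a_0\neq a_1$ have equal marginals. They have the same image in
$H1$, so they are not both constant. Let $\rho\geq1$ be the size of the support
of one of them. Choose a finite simple coalgebra with more than $\rho$ states.
The structures of its states have at least two images in $H1$, since otherwise
all states would be equivalent. Let $G$ be generated by these structures
together with $a_0$ and $a_1$. It is not conjunctive, and $\nu G$ is infinite
by Lemma~\ref{L-size}(a).
\end{proof}

\subsection{Functors on vector spaces}\label{S-vec}

Let $K$ be a finite prime field and let $H$ be an endofunctor of the category
of finite-dimensional $K$-vector spaces. It need not be linear on morphisms.
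Supports are replaced here by the cross-effects of Eilenberg and
Mac~Lane~\cite{EM}.

\begin{notation}
Let $V$ have the basis $I$, and let $\kappa_i\colon V\to V$ set coordinate $i$
to zero. The maps $H\kappa_i$ are commuting idempotents. Hence
\[HV=\bigoplus_{S\subseteq I}H_S,\]
where $H\kappa_i$ acts on $H_S$ as zero for $i\in S$ and as the identity for
$i\notin S$. For $J\subseteq I$ the subspace $H(\operatorname{span}J)$ is the
sum of all $H_S$ with $S\subseteq J$. The \emph{degree} of $H$ is the supremum
of the sizes of the sets $S$ with $H_S\neq0$. We assume that it is finite.

Then $H(K^n)$ has dimension polynomial in $n$, and a coalgebra $\alpha\colon
K^n\to H(K^n)$ is given by a matrix. Its congruences correspond to the
subspaces $W$ contained in $\Phi(W)=\ker(Hq_W\cdot\alpha)$. The problem
$\Eq(H)$ asks whether the difference of two given vectors lies in the largest
of them. As before, $H$ is \emph{conjunctive} if all the maps $H(X\times Y)\to
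HX\times HY$ are injective. By the decomposition above, this holds iff the
degree is at most~$1$.
\end{notation}

\begin{theorem}\label{T-vec}
Let $H$ have finite degree. If $H$ is conjunctive, or if its simple coalgebras
have bounded dimension, then $\Eq(H)$ is in $\NC$. Otherwise it is
$\PT$-complete.
\end{theorem}

\begin{proof}
(a) \emph{Upper bounds.} The block of $Hf$ from $H_S$ to $H_{S'}$ depends only
on the submatrix of $f$ with columns $S$ and rows $S'$. So $Hf$ is computed
from a finite table. Ranks, and thus kernels and bases, are computable in
$\NC$~\cite{Mu}. Hence so is $\Phi$. Iterating $\Phi$ from the whole space
solves the problem in polynomial time. If simple coalgebras have bounded
dimension, the number of iterations is bounded, and the problem is in $\NC$.

If the degree is at most $1$, the functor $V\mapsto\ker(HV\to H0)$ preserves
direct sums. So it is additive and, as $K$ is a prime field, linear. Thus
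$HV\cong H0\oplus V^k$ for some $k$. A coalgebra is then a weighted automaton,
with an output map $o$ and transition matrices $A_1,\dots,A_k$. Its largest
congruence is the intersection of the kernels of $oA_w$ over all words $w$ of
length at most $n$. A basis of the span of $\{A_w:|w|\leq2^{j+1}\}$ can be
selected in $\NC$ from the pairwise products of a basis for length $2^j$. So
$O(\log n)$ such rounds solve the problem.

\smallskip
(b) \emph{The reduction.} Let the degree be $k\geq2$, and let the simple
coalgebras have unbounded dimension. Choose a nonzero $u\in H_{\mathbf
k}\subseteq H(K^k)$. Write $u(x_1,\dots,x_k)$ for its image under $Hf$, where
$f$ sends the standard basis to $x_1,\dots,x_k$. This is zero if some $x_i$ is
zero, because then $f=f\cdot\kappa_i$. If the $x_i$ form a $k$-element subset
$S$ of a basis, it is a nonzero element of $H_S$.

Fix a simple coalgebra $(M,\mu)$ of dimension $m\geq3k$ with $\binom mk>m$.
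Then $\dim HM>m$. From a basis of $M$ choose tuples $c_1,c_2$ of length $k-1$
and $c_0$ of length $k-2$, with all entries distinct.

By inserting unary conjunctions, a monotone circuit can be brought into the
following form in logarithmic space. Gate $1$ is false. Every other gate is a
conjunction of zero, one or two earlier gates, or a disjunction of two earlier
gates. Every gate has at most two outgoing wires, numbered $1$ and $2$, and a
gate that feeds a disjunction has only one. Extend $M$ by new basis vectors
$v_1,\dots,v_\ell$. Choose $\alpha(v_1)\in HM\setminus\mu[M]$, and for $j>1$ put
\[\alpha(v_j)=\begin{cases}
\sum u(v_i,c_e)&\text{if $j$ is a conjunction,}\\
u(v_i,v_{i'},c_0)&\text{if $j$ is the disjunction of $i$ and $i'$.}
\end{cases}\]
The sum ranges over the pairs $(i,e)$ such that wire $e$ of gate $i$ enters
$j$. Observe that any two occurrences of $u$ in this coalgebra have different
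sets of arguments.

\smallskip
(c) \emph{Correctness.} Pass to the simple quotient, and keep the notation. Its
structure map $\alpha$ is injective, since the kernel of $\alpha$ is a
congruence. Being simple, $M$ embeds into it. We prove by induction that
$v_j=0$ for true gates, and that the vectors of the false gates are linearly
independent modulo $M$. We have $v_1\notin M$ by the choice of $\alpha(v_1)$.

For $j>1$ let $W$ be the space whose basis consists of that of $M$ and the
vectors of the earlier false gates. An occurrence of $u$ in
$\alpha(v_2),\dots,\alpha(v_j)$ is zero if a true gate is among its arguments.
Otherwise it is a nonzero element of the summand $H_S$ of $HW$ given by its
arguments. If $j$ is true, then $\alpha(v_j)=0$, and so $v_j=0$. If $j$ is
false, then $\alpha(v_j)$ has a nonzero component in some such $H_S$. This set
$S$ contains a gate, and it belongs to no other occurrence of $u$. So all
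elements of $\alpha[W]$ have component zero in $H_S$, and $v_j\notin W$.

Therefore $v_\ell\sim0$ iff gate $\ell$ is true.
\end{proof}

\section{Examples}

\subsection{Automata and ordered trees}

Polynomial functors are conjunctive, and conjunctive functors are closed under
subfunctors, products, coproducts and composition of functors preserving
finite sets. For Moore automata, $HX=X^I\times J$ with $I,J$ finite and
$|J|\geq2$, both problems are $\LL$-complete if $|I|=1$ and $\NL$-complete if
$|I|\geq2$, cf.~\cite{CH}. They are also $\NL$-complete for ordered binary
trees, $HX=X\times X+1$, and for
\[HX=\{(x,y,z)\in X^3:|\{x,y,z\}|\leq2\}+1.\]
The last functor does not preserve weak pullbacks.

\subsection{Graphs and weighted systems}

The two diagonals
\[\{(0,0),(1,1)\}\qquad\text{and}\qquad\{(0,1),(1,0)\}\]
of $\{0,1\}^2$ have equal marginals. So the power-set functor is not
conjunctive, although it preserves weak pullbacks. For its subfunctor of sets
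with at most two elements the numbers $h_k$ are $1,2,4,11,\dots$. Hence it is
$\PT$-complete to recognize the well-pointed graphs of out-degree at most two.

The same diagonals, with one nonzero weight on all points, work for systems
weighted in any nontrivial commutative monoid. Finite paths are simple
coalgebras there, so Corollary~\ref{C-all} applies. With the weight $\frac12$
they work for Markov chains with two labels.

\subsection{Operations that collapse}

Ad\'amek et al.~\cite{AMMS} consider the functor $G$ obtained from $X\times X$
by collapsing the diagonal to one point. As $G1=1$, its final coalgebra is
trivial. For $G+1$ the numbers $h_k$ are $1,2,4,14,\dots$, and the pairs
$((0,0),(0,1))$ and $((1,0),(1,1))$ have equal marginals. So the problems are
$\PT$-complete, even though successors are ordered.

Let $H_cX$ consist of $c\geq1$ constants and all three-element subsets of $X$.
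A map sends a subset to its image if that has three elements, and to the first
constant otherwise. No $H_c$ is conjunctive, since a three-element subset of
$\{0,1\}^2$ has the marginals of the first constant. For $c=2$ the final
coalgebra has two elements and both problems are first-order definable. For
$c=3$ the numbers $h_k$ are $1,3,4,7,38,\dots$, and both are $\PT$-complete.

\subsection{Quantum measurements}

Let $QX$ be the set of all families $(P_x)_{x\in X}$ of pairwise orthogonal
projections of $\mathbb R^3$ whose sum is the identity. Maps act by summing
over fibres. The functor $Q$ is conjunctive, because $P_{(x,y)}$ is the product
of the marginal projections at $x$ and $y$.

Kochen and Specker~\cite{KS} found finitely many triples of orthogonal lines
such that no set of lines contains exactly one line from each triple. These
triples are elements of $Q\mathbf 3$ and generate a subfunctor $Q'$. By
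Theorem~\ref{T-main} both problems are $\NL$-complete for $Q'+1$.

However, $Q'$ is not a subfunctor of a polynomial functor. Otherwise it would
lie in one summand $X^I$, as $Q'1=1$, and $I$ would be nonempty. A projection
would give a natural transformation $\eta\colon Q'\to\mathrm{Id}$. Select a
line $L$ of the given triples iff $\eta$ maps $(P_L,1-P_L)\in Q'\mathbf 2$ to
$1$. By naturality exactly one line of each triple is selected, which is
impossible. Reading the Kochen--Specker theorem as the absence of a natural
choice is due to Isham and Butterfield~\cite{IB}.

\subsection{Linear systems}

Weighted automata over a finite prime field, $HV=K\oplus V^I$ with $I$ finite,
have degree at most $1$. The functor $HV=K\oplus(V\otimes V)$ has degree $2$.
Its coalgebras $H^k0$, formed as in Lemma~\ref{L-size}, are simple and have
unbounded dimension. So its behavioral equivalence is $\PT$-complete by
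Theorem~\ref{T-vec}.

\section{Conclusion}

We classified behavioral equivalence and well-pointedness for all finitely
generated set functors. Only four complexities occur, and they are determined
by the finiteness of the final coalgebra, the arity, and the closure of
congruences under intersection. The results known for automata, transition
systems and Markov chains are instances of one criterion, which is also valid
for behavioral equivalence on vector spaces over a finite prime field.

The classification is by completeness, so the distinctness of the cases
$\LL$, $\NL$ and $\PT$ rests on the usual conjectures. It does not settle the
exact sequential cost of minimization, and in particular it does not tell
whether deterministic automata can be minimized in linear time. Nor do we know
for which further varieties the criterion is valid.

\end{document}
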